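# The Erlihson–Granovsky limit theorems from one covariance identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erlihson and Granovsky found the limit shape and the Gaussian fluctuations of Gibbs partitions with weights $a_k\sim Ck^{p-1}$, $p>0$. Their proof, and the later saddle-point proof of Cipriani and Zeindler, rest on estimates of oscillatory integrals. We give a short real-variable proof. An exact identity converts the probability of the conditioning event into a covariance, which the ordinary central limit theorem evaluates. One argument covers all size ranges and gives convergence of all moments.

## 1. Introduction

### The theorem

Let $a_k>0$ and $a_k\sim Ck^{p-1}$, with $C,p>0$. Encode a partition of $N$ by its multiplicities $(n_1,\dots,n_N)$, so that $\sum kn_k=N$. The Gibbs measure is
$$\mu_N(n_1,\dots,n_N)\ \propto\ \prod_k \frac{a_k^{n_k}}{n_k!}.$$
Throughout, $1\le k\le N$, limits are taken as $N\to\infty$, and $\mathbb E_N$ is expectation under $\mu_N$. Put
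$$r=\Big(\frac{N}{C\Gamma(p+1)}\Big)^{1/(p+1)},\qquad \lambda_k=a_ke^{-\delta k},$$
where $\delta=\delta_N$ is the unique real solution of
$$\sum_k k\lambda_k=N. \tag{1}$$
Write $\Gamma(s,u)=\int_u^\infty x^{s-1}e^{-x}dx$, $\ b_s(u)=C\Gamma(s+1,u)$ and $D=C\Gamma(p+2)$.

Fix $q\ge1$. Integers $0=M_0<M_1<\dots<M_{q+1}=N+1$ define blocks $I_j=\{k:M_j\le k<M_{j+1}\}$. Let $\nu_j,K_j,S_j,E_j,V_j$ be the sums over $I_j$ of $n_k,\ kn_k,\ \lambda_k,\ k\lambda_k,\ k^2\lambda_k$ respectively. These are the starred quantities of [EG]. The scaled Young diagram and its centring are
$$\tilde\nu(u)=\frac rN\sum_{k\ge ur}n_k,\qquad l_N(u)=\frac rN\sum_{k\ge ur}\lambda_k .$$

The following statement collects all the main results of [EG]. Parts (a)–(c) are their Theorem 4.1, parts (d)–(e) are Theorem 4.3 and Corollary 4.5, and part (f) is Theorem 4.6.

**Theorem 1 (Erlihson–Granovsky).** Under $\mu_N$ the following hold. All Gaussian limits hold in law and with all joint moments.

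**(a)** For every $N$, the counts $\nu_0,\dots,\nu_q$ are conditionally independent given $(K_0,\dots,K_q)$. The conditional law of $\nu_j$ is its law given $K_j$ alone.

**(b)** Suppose $M_j/r\to u_j$, where $0=u_0<\dots<u_q<u_{q+1}=\infty$. Put $f_j(s)=C\int_{u_j}^{u_{j+1}}x^se^{-x}dx$. The variables
$$X_{j,0}=\frac{\nu_j-S_j}{r^{p/2}},\qquad X_{j,1}=\frac{K_j-E_j}{r^{1+p/2}}\qquad(0\le j\le q)$$
converge jointly to a centred Gaussian vector. The limiting covariance of $X_{i,s}$ and $X_{j,t}$ is
$$\vartheta(i,s;j,t)=\mathbf 1_{i=j}\,f_i(p+s+t-1)-\frac{f_i(p+s)f_j(p+t)}{D}.$$

**(c)** Suppose also that $u_0,\dots,u_q$ are equally spaced, and let $j\ne i$. Then $|\vartheta(i,s;j,t)|=O(u_j^{p+t}e^{-u_j})$ as $u_j\to\infty$, uniformly in $i$ and $q$. This quantity decreases in $j$ in the range $u_j\ge p+t$, $j<q$.

**(d)** The finite-dimensional distributions of
$$\xi_N(u)=r^{-p/2}\sum_{k\ge ur}(n_k-\lambda_k)=\Big(\frac{C\Gamma(p+1)N}{r}\Big)^{1/2}\big(\tilde\nu(u)-l_N(u)\big),\qquad u\ge0,$$
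converge to those of a centred Gaussian process with covariance
$$b_{p-1}(\max(u,u'))-b_p(u)b_p(u')/D.$$
The same limit holds if the thresholds $ur$ are rounded down.

**(e)** Let $l(u)=\Gamma(p,u)/\Gamma(p+1)$. Then $l_N\to l$ uniformly, and $\sup_{u\ge0}|\tilde\nu(u)-l(u)|\to0$ in probability.

**(f)** Suppose $M_1\to\infty$, $M_q=o(r)$ and $M_j/M_{j+1}\to\rho_j<1$. Then the $q$ pairs and the single variable
$$\Big(\frac{\nu_j-S_j}{\sqrt{S_j}},\frac{K_j-E_j}{\sqrt{V_j}}\Big)\quad(0\le j<q),\qquad \frac{\nu_q-S_q}{\sqrt{S_q}}$$
converge jointly to $q+1$ independent centred Gaussian limits. The last has variance $1/(p+1)$. The $j$th pair has unit variances and covariance
$$\alpha_j=\frac{\sqrt{p(p+2)}}{p+1}\,\frac{1-\rho_j^{p+1}}{\sqrt{(1-\rho_j^{p})(1-\rho_j^{p+2})}}.$$

The hypotheses are those of [EG]. Three details of their printed statements are false as written and have been corrected above: a missing factor $C$, the centring, and the range of monotonicity in (c). Section 4 gives a counterexample to each.

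### Earlier proofs

The proof in [EG] establishes a local limit theorem for each block by Fourier inversion, using a trigonometric-sum inequality. It imports one more local limit theorem from Freiman and Granovsky [FG]. It then sums a $(2q+1)$-dimensional local formula and inverts the resulting matrix. The analysis is repeated for (f).

The simplest later proof I know of the limit shape and its fluctuations is due to Cipriani and Zeindler [CZ]. They write the Laplace transform as a ratio of Cauchy integrals, prove a saddle-point theorem for "log-$n$-admissible" families, and verify admissibility. They treat weights $ka_k=k^p(\log k)^j/\Gamma(p+1)+O(k^{\gamma})$ with $\gamma<p/2$, and remark that the error condition can be relaxed.

Related work also uses inversion integrals. Yakubovich [Y] and Bogachev [Bo] obtain limit shapes for other multiplicative families, and Panagiotou and Ramzews [PR] study expansive structures through Hayman admissibility. All these approaches must expand a generating function near one point of a circle and prove that it is small on the rest of the circle.

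### What is new

We remove that step. Let the $n_k$ be independent Poisson variables, and put $Z=\sum kn_k$ and $L=\sum n_k$. We show that an explicit linear statistic $W$ of mean $1$ satisfies
$$\mathbb E[W;\,Z=n]=\frac{\operatorname{Cov}(L,\mathbf 1_{Z\ge n})}{\mathbb EZ}. \tag{2}$$
Since $W$ is sharply concentrated, the left side is close to $\mathbb P(Z=n)$. The right side involves only a half-line, so weak convergence evaluates it. We need no inversion integral, trigonometric estimate, Stirling formula or matrix inversion.

This gives the following statement, from which Theorem 1 follows by choosing $g$.

**Theorem 2.** Let $\delta\sim1/r$ be any sequence, not necessarily the solution of (1). Put $\lambda_k=a_ke^{-\delta k}$ and $\sigma^2=\sum k^2\lambda_k$, and suppose $(N-\sum k\lambda_k)/\sigma\to\beta\in\mathbb R$. Let $g_k=g_{k,N}$ be real numbers such that
$$\max_k|g_k|\to0,\qquad \sum\lambda_kg_k^2\to v<\infty,\qquad \frac1\sigma\sum k\lambda_kg_k\to c.$$
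Then $X(g)=\sum g_k(n_k-\lambda_k)$ satisfies
$$\mathbb E_N\,e^{X(g)}\to\exp\Big(\beta c+\frac{v-c^2}{2}\Big).$$

Theorem 1 uses only $\beta=0$. Apart from elementary facts on weak convergence, the proofs of Theorems 1 and 2 quote only the continuity theorem [Cu], combined with the Cramér–Wold device: *if the moment generating functions of random vectors converge everywhere to that of a Gaussian vector, then the vectors converge to it in law.* All moments then converge as well, by uniform integrability.

**Credit for the ingredients.** Conditioning and tilting Poisson variables is classical [ABT], and formula (8) below is the probabilistic form of the ratio used in [CZ]. Identity (4) is the basis of Chen's method [Ch]. In the logarithmic case $p=0$, [ABT] use it to pass from weak to local limits.

Formulas expressing a point mass or density through a tail covariance appear in Cacoullos–Papathanasiou [CP] and Nourdin–Viens [NV]. Barbour, Röllin and Ross [BRR] prove local limit theorems by Stein's method, combining concentration with a separate smoothness estimate. Our observation is that a second, reversed use of (4) gives (2) with a *linear* $W$, so that no smoothness estimate is needed.

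## 2. Proof of Theorem 2

### Preliminaries

Suppose $\delta\to0^+$, $s\ge0$, $0\le A\le B\le N+1$, $\delta A\to u$ and $\delta B\to u'\le\infty$. Then
$$\delta^{p+s}\sum_{A\le k<B}k^sa_ke^{-\delta k}\ \to\ C\int_u^{u'}x^{p+s-1}e^{-x}dx. \tag{3}$$
To see this, write the left side as the integral of a step function, with $k=\lceil x/\delta\rceil$. Dominated convergence applies, with a multiple of $(x^{p+s-1}+(x+1)^{p+s-1})e^{-x}$ as the bound.

In particular, $\sum ka_ke^{-tk/r}\sim t^{-p-1}N$ for each $t>0$. By monotonicity in $t$, the solution of (1) satisfies $\delta\sim1/r$. For any $\delta\sim 1/r$, (3) gives
$$\sum k^s\lambda_k\sim C\Gamma(p+s)r^{p+s},\qquad \sigma\sim\sqrt D\,r^{1+p/2}.$$

For positive $\theta=(\theta_1,\dots,\theta_N)$, let $\mathbb P_\theta$ make the $n_k$ independent Poisson variables with means $\theta_k$. The factor $e^{-\delta Z}$ is constant on $\{Z=N\}$, so $\mu_N=\mathbb P_\lambda(\,\cdot\mid Z=N)$. Directly from the Poisson probabilities,
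$$\mathbb E_\theta[n_kF(Z)]=\theta_k\,\mathbb E_\theta F(Z+k)\qquad\text{for bounded }F, \tag{4}$$
$$\log\mathbb E_\theta\exp\sum h_k(n_k-\theta_k)=\sum\theta_k\psi(h_k),\qquad \psi(x)=e^x-1-x. \tag{5}$$
We have $|\psi(x)-x^2/2|\le|x|^3e^{|x|}$ for all $x$, and $0\le\psi(x)\le x^2$ for $|x|\le1$.

### Step 1. A point probability is almost a covariance

**Lemma 3.** Under $\mathbb P=\mathbb P_\theta$, put
$$m=\mathbb EZ,\qquad w_j=\frac{\theta_j+\dots+\theta_N}{m\,\theta_j},\qquad \kappa=\max_jw_j.$$
If $\kappa\le1$, then for every integer $n$ and every real $\sigma\ge1$,
$$\Big|\mathbb P(Z=n)-\frac{\operatorname{Cov}(L,\mathbf 1_{Z\ge n})}{m}\Big|\le\sqrt\kappa\,\Big(\mathbb P(Z=n)\log\sigma+\frac1\sigma\Big). \tag{6}$$

*Proof.* Let $W=\sum w_jn_j$, so that $\mathbb EW=m^{-1}\sum k\theta_k=1$. Apply (4), exchange the sums, and apply (4) in reverse:
$$\begin{aligned}\operatorname{Cov}(L,\mathbf 1_{Z\ge n})&=\sum_k\theta_k\big(\mathbb P(Z+k\ge n)-\mathbb P(Z\ge n)\big)=\sum_k\theta_k\sum_{j=1}^k\mathbb P(Z+j=n)\\&=m\sum_jw_j\theta_j\,\mathbb P(Z+j=n)=m\,\mathbb E[W;\,Z=n].\end{aligned}$$
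This proves (2).

Now let $Y=\pm(W-1)/\sqrt\kappa$. Since $w_j/\sqrt\kappa\le1$, formula (5) gives
$$\log\mathbb Ee^Y\le\frac1\kappa\sum\theta_jw_j^2\le\sum\theta_jw_j=1.$$
The inequality $\log x\le x-1$ at $x=e^{Y-1}/\sigma$ reads $Y\le\log\sigma+e^{Y-1}/\sigma$. Hence, for both signs,
$$\mathbb E[Y;\,Z=n]\le\mathbb P(Z=n)\log\sigma+1/\sigma.$$
Together with (2), this is (6). ∎

### Step 2. The central limit theorem evaluates the covariance

Let $\varphi$ be the standard normal density.

**Lemma 4.** Let $\lambda,\sigma$ be as in Theorem 2. Suppose that $\theta_k/\lambda_k\to1$ uniformly in $k$ and that $z_N=(N-\mathbb E_\theta Z)/\sigma\to z\in\mathbb R$. Then $\sigma\,\mathbb P_\theta(Z=N)\to\varphi(z)$.

*Proof.* The ratio $a_k/k^{p-1}$ lies between two positive constants. So, uniformly in $j$,
$$mw_j=O\Big(\sum_{i\ge0}(1+i/j)^{p-1}e^{-\delta i}\Big)=O\big(r^{\max(p,1)}\big).$$
Here we bounded $(1+i/j)^{p-1}$ by $1$ if $p\le1$, and by $(1+i)^{p-1}$ otherwise. Since $m\asymp r^{p+1}$, we get $\kappa=O(r^{-\min(p,1)})$, and so $\sqrt\kappa\log\sigma\to0$.

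Put $U=\sigma(L-\mathbb E_\theta L)/m$ and $T=(Z-m)/\sigma$. Multiplying (6) by $\sigma$ gives
$$(1+o(1))\,\sigma\,\mathbb P_\theta(Z=N)=\mathbb E_\theta[U;\,T\ge z_N]+o(1). \tag{7}$$

We have $\operatorname{Cov}(U,T)=1$ exactly, while $\operatorname{Var}T\to1$ and $\operatorname{Var}U\to(p+1)/p$ by (3). A fixed linear combination of $U$ and $T$ has the form $\sum h_k(n_k-\theta_k)$ with $h_k=O(r^{-p/2}(1+\delta k))$. Therefore
$$\sum\theta_k|h_k|^3e^{|h_k|}=O\Big(r^{-3p/2}\sum a_ke^{-\delta k/2}\Big)=O(r^{-p/2}).$$
By (5) and the continuity theorem, $(U,T)$ converges in law to a centred Gaussian pair $(U',T')$ with $\operatorname{Var}T'=\operatorname{Cov}(U',T')=1$. In particular, $U'-T'$ is centred and independent of $T'$.

Since $U$ is bounded in $L^2$ and $T'$ has no atoms,
$$\mathbb E_\theta[U;\,T\ge z_N]\to\mathbb E[U';\,T'\ge z]=\mathbb E[T';\,T'\ge z]=\varphi(z).$$
Now (7) proves the lemma. ∎

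### Step 3. Tilting

Take $\theta_k=\lambda_ke^{g_k}$. The density of $\mathbb P_\theta$ with respect to $\mathbb P_\lambda$ is $\exp\big(X(g)-\sum\lambda_k\psi(g_k)\big)$. Hence
$$\mathbb E_N\,e^{X(g)}=\exp\Big(\sum\lambda_k\psi(g_k)\Big)\,\frac{\mathbb P_\theta(Z=N)}{\mathbb P_\lambda(Z=N)}. \tag{8}$$
The first factor tends to $e^{v/2}$, because $\max|g_k|\to0$. Next,
$$\mathbb E_\theta Z-\mathbb E_\lambda Z=\sum k\lambda_kg_k+\sum k\lambda_k\psi(g_k)=(c+o(1))\,\sigma,$$
since Cauchy–Schwarz bounds the second sum by $\max|g_k|\cdot\sigma\,(\sum\lambda_kg_k^2)^{1/2}$.

Apply Lemma 4 to $\theta$ and to $\lambda$. The ratio in (8) tends to $\varphi(\beta-c)/\varphi(\beta)=e^{\beta c-c^2/2}$. This proves Theorem 2. ∎

## 3. Proof of Theorem 1

Let $\delta$ solve (1), so that $\beta=0$. Suppose finitely many arrays $g^{(i)}$ tend to zero uniformly and satisfy
$$\sum\lambda_kg^{(i)}_kg^{(j)}_k\to v_{ij},\qquad \frac1\sigma\sum k\lambda_kg_k^{(i)}\to c_i .$$
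Apply Theorem 2 to their linear combinations. By the continuity theorem, the $X(g^{(i)})$ converge jointly, in law and with all moments, to a centred Gaussian vector with covariance
$$v_{ij}-c_ic_j. \tag{9}$$

**(a)** Let $N_0,\dots,N_q$ be feasible block masses with sum $N$. The event $\bigcap_j\{K_j=N_j\}$ is contained in $\{Z=N\}$, and the blocks are independent under $\mathbb P_\lambda$. Given this event they remain independent, and block $j$ has law $\mathbb P_\lambda(\,\cdot\mid K_j=N_j)$. This law does not depend on the other $N_i$. It is therefore also the law of block $j$ under $\mu_N$ given $K_j=N_j$ alone.

**(b)** We have $X_{j,s}=X(g)$ with $g_k=r^{-s-p/2}k^s\mathbf 1_{I_j}(k)$. Unless $(j,s)=(q,1)$, this array is uniformly $O(r^{-p/2})$. By (3),
$$v_{(i,s),(j,t)}=\mathbf 1_{i=j}f_i(p+s+t-1),\qquad c_{(j,s)}=f_j(p+s)/\sqrt D.$$
So (9) proves the claim for all coordinates except $X_{q,1}$.

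By (1), $\sum_{j=0}^qX_{j,1}=0$. The claimed covariance obeys the same relation, $\sum_j\vartheta(i,s;j,1)=0$, because $\sum_jf_j(p+1)=D$. The claim therefore extends to $X_{q,1}$ by linearity.

The normalising factors in [EG] are $\sqrt{f_0(p-1)/S_0}$ and $\sqrt{f_0(p+1)/V_0}$. By (3) they are asymptotic to ours.

**(c)** For $i\ne j$ we have $|\vartheta|=f_i(p+s)f_j(p+t)/D$. Here $f_i(p+s)\le C\Gamma(p+s+1)$ and $f_j(p+t)\le b_{p+t}(u_j)=O(u_j^{p+t}e^{-u_j})$. For monotonicity, note that $x^{p+t}e^{-x}$ decreases on $[p+t,\infty)$ and that the intervals $[u_j,u_{j+1}]$ with $j<q$ have equal length.

**(d)** The two expressions for $\xi_N$ agree because $N=C\Gamma(p+1)r^{p+1}$. Take $g_k=r^{-p/2}\mathbf 1_{k\ge ur}$. With or without rounding, (3) gives $v_{u,u'}=b_{p-1}(\max(u,u'))$ and $c_u=b_p(u)/\sqrt D$. Apply (9).

**(e)** By (3), $l_N(u)\to l(u)$ for each $u\ge0$. By (d), it follows that $\tilde\nu(u)\to l(u)$ in probability.

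Given $\varepsilon>0$, choose a finite grid starting at $0$ such that $l$ drops by at most $\varepsilon$ between neighbouring points and is at most $\varepsilon$ at the last point. The uniform distance from $l$ to any nonnegative nonincreasing function is at most $\varepsilon$ plus their largest difference on the grid. Apply this to $l_N$ and to $\tilde\nu$.

**(f)** For $j<q$ we have $e^{-\delta k}\to1$ uniformly on $I_j$. Hence, for $s=0,1,2$,
$$\sum_{k\in I_j}k^s\lambda_k\sim\frac{C\,(1-\rho_j^{p+s})}{p+s}\,M_{j+1}^{p+s}.$$
The arrays $\mathbf 1_{I_j}/\sqrt{S_j}$ and $k\mathbf 1_{I_j}/\sqrt{V_j}$ are therefore uniformly $O(M_{j+1}^{-p/2})=o(1)$. Each has $v=1$, and their mixed sum is $E_j/\sqrt{S_jV_j}\to\alpha_j$. Each has $c=0$, because Cauchy–Schwarz gives $\sigma^{-1}\sum k\lambda_kg_k\le\sqrt{V_j}/\sigma\to0$.

The last array, $\mathbf 1_{I_q}/\sqrt{S_q}$, is uniformly $O(r^{-p/2})$ and has $v=1$. By (3) it has
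$$c^2=\frac{\Gamma(p+1)^2}{\Gamma(p)\Gamma(p+2)}=\frac p{p+1}.$$
Arrays from different blocks have disjoint supports, so (9) is the stated block-diagonal matrix. ∎

## 4. Why the three corrections are necessary

**The constant.** [EG] print $\Gamma(p+2)$ in place of $D$. Their limiting variance at $u=0$ then equals $C\Gamma(p)\big(1-\frac{Cp}{p+1}\big)$, which is negative for $C>1+1/p$.

**The centring.** The proof in [EG] defines $\delta$ by (1), as we do. Their statements, however, write $\delta=1/r$, and their Theorem 4.3(ii) has $l$ in place of $l_N$. By Theorem 1, a different centring gives the same limit exactly when it differs from ours by $o(1)$ after normalisation. For instance, $l$ may replace $l_N$ at $u$ exactly when $l_N(u)-l(u)=o(r^{-p/2})$.

The hypothesis $a_k\sim Ck^{p-1}$ does not justify either replacement. Take $a_k=1+k^{-1/2}$, so that $C=p=1$, $r=\sqrt N$ and $l(u)=e^{-u}$. Set $\delta=1/r$. Summing the geometric terms directly, and using (3) with $p=\frac12$ for the others, gives
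$$\sum k\lambda_k=N+\big(\Gamma(\tfrac32)+o(1)\big)r^{3/2},\qquad \sum_{k\ge ur}\lambda_k=re^{-u}+\big(\Gamma(\tfrac12,u)+o(1)\big)r^{1/2}.$$
Theorem 2 applies to $g_k=r^{-1/2}\mathbf 1_{k\ge ur}$ and its multiples, with $\beta=-\Gamma(\frac32)/\sqrt2$. For $g$ itself, $c=\Gamma(2,u)/\sqrt2$.

So the count centred using $\delta=1/r$ has a Gaussian limit with mean $-\frac{\sqrt\pi}4\Gamma(2,u)\ne0$. Likewise, the limit of $\sqrt r\,(\tilde\nu(u)-l(u))$ has mean $\Gamma(\frac12,u)-\frac{\sqrt\pi}4\Gamma(2,u)$, which is positive for small $u$.

**Monotonicity.** Theorem 4.1(iv) of [EG] asserts monotonicity with no restriction on the range. But for $j\ge1$, $|\vartheta(0,0;j,0)|$ is a fixed multiple of $f_j(p)$. If $q\ge3$ and $u_3\le p$, then $f_1(p)<f_2(p)$, because $x^pe^{-x}$ increases on $[0,p]$.

## 5. Supplement: convergence of the whole process

The "functional" Corollary 4.5 of [EG] concerns one value of $u$ at a time. Convergence as a process is studied in [CZ]. It is not needed for Theorem 1, but Lemma 3 also reduces it to Donsker's theorem.

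**Corollary 5.** The right-continuous version of $\xi_N$ converges in the Skorokhod space on $[0,\infty)$ to a continuous Gaussian process with the covariance in (d).

*Proof.* By (d) and the standard tightness criterion [Bi], it suffices to show that for every $\varepsilon>0$,
$$\lim_{h\to0}\limsup_N\ \mathbb P\Big(\sup_{|u-u'|\le h}|\xi_N(u)-\xi_N(u')|>\varepsilon\Big)=0. \tag{10}$$
Colour each part red or blue by an independent fair coin. Then $\xi_N$ is the sum of a red and a blue process, each centred using $\lambda_k/2$. By symmetry it suffices to prove (10) for the red process.

Before conditioning on $Z=N$, the two colours are independent, each with law $\mathbb P_{\lambda/2}$. After conditioning, the red counts have density with respect to $\mathbb P_{\lambda/2}$ at most
$$\frac{\max_n\mathbb P_{\lambda/2}(Z=n)}{\mathbb P_\lambda(Z=N)}.$$
The denominator is asymptotic to $\varphi(0)/\sigma$ by Lemma 4. The numerator is $O(1/\sigma)$ by (6): halving $\theta$ only doubles $\kappa$, and the covariance term is at most $\sqrt{\operatorname{Var}L}/m=O(1/\sigma)$. The density is thus bounded, and we may work under $\mathbb P_{\lambda/2}$.

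There the red process has the law of $r^{-p/2}(\Pi(r^pt)-r^pt)$ evaluated at $t=\frac12C\Gamma(p+1)\,l_N(u)$, where $\Pi$ is a unit-rate Poisson process. By Donsker's theorem [Bi], this process in $t$ converges to Brownian motion on compact intervals. By (e), the time change converges uniformly to a bounded, uniformly continuous function. This gives (10). ∎
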